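# Minimum degree four forces a spanning tree without adjacent vertices of degree 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyngsie and Merker proved that every connected graph of sufficiently large minimum degree has a spanning tree with no two adjacent vertices of degree 2, and that minimum degree 3 is not enough. We prove that minimum degree 4 is enough, and that minimum degree 3 is enough in graphs without 4-cycles. We also show that the minimum degree needed to force a spanning tree in which the vertices of degrees $2,\dots,k$ are pairwise non-adjacent is $(1+o(1))k^2$.

## 1. Introduction

All graphs are finite and simple. For $k\ge2$, let $d(k)$ be the least integer $d$ such that every connected graph of minimum degree at least $d$ has a spanning tree $T$ in which no edge joins two vertices whose $T$-degrees both lie in $\{2,\dots,k\}$.

### Previous results

Albertson, Berman, Hutchinson and Thomassen [1] showed that no constant minimum degree forces a spanning tree without vertices of degree 2. To avoid the degrees $2,\dots,k$ altogether in an $n$-vertex graph, the required minimum degree has order $\sqrt n$ for fixed $k$ [1, 3].

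Lyngsie and Merker [6] proved that $d(2)$ is nevertheless finite. Their bounds are
$$4\le d(2)\le 2f(6),$$
where $f(s)$ is a minimum degree forcing a spanning forest of stars with at least $s$ edges each. The existence of $f$ is due to Alon and Wormald [2], and Nenadov [7] determined its asymptotics. The lower bound comes from a cubic graph [6, Figure 1]. By a separate argument, Lyngsie and Merker showed that minimum degree 3 forces a spanning tree without three consecutive vertices of degree 2. Furuya and Tsuchiya [4] later studied related trees under forbidden-subgraph conditions.

To our knowledge, the bounds on $d(2)$ have not been improved, and $d(k)$ had not been shown to be finite for $k\ge3$.

### New results

**Theorem 1.** *Every connected graph $G$ of minimum degree at least 3 has a spanning tree $T$ such that*

*(a) $T$ has no three consecutive vertices of degree 2, and*

*(b) every edge of $T$ whose ends both have degree 2 in $T$ lies on a 4-cycle of $G$ and has an end of degree 3 in $G$.*

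This contains both theorems of Lyngsie and Merker mentioned above. Together with their cubic example, it gives the exact threshold.

**Corollary 2.** *A connected graph has a spanning tree without adjacent vertices of degree 2 if it has minimum degree at least 4, or if it has minimum degree at least 3 and no 4-cycle. In particular, $d(2)=4$.*

For general $k$ we determine the threshold asymptotically.

**Theorem 3.** *Let $k\ge2$.*

*(a) Every connected graph of minimum degree at least $k^2+k\ln k+4k$ has a spanning tree $T$ in which every edge has an end of $T$-degree at least $k+1$.*

*(b) $d(k)\ge (k-1)^2+2$.*

*Hence $d(k)=k^2+O(k\log k)$.*

The only external result used in the proofs of Theorems 1 and 3 is the integrality theorem for network flows. Growing a tree by local expansions is a standard method for finding trees with many leaves [5]. The idea of moving an already covered vertex to a new parent appears in [6, Lemma 2.3]. The example for Theorem 3(b) is modelled on Nenadov's example for star factors [7].

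**Notation.** For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. We write $N[u]=N(u)\cup\{u\}$.

## 2. Proof of Theorem 1

We prove a statement about rooted forests that is suited to induction. The aim is to remove a part of the forest in such a way that the construction can be continued in every remaining component.

### 2.1 Pairs and forests

A *pair* $(G,U)$ consists of a graph $G$ and a set $U\subseteq V(G)$ such that every vertex outside $U$ has degree at least 3. The vertices of $U$ are the permitted roots.

- An *entry* is a vertex of $U$ of degree at least 2.
- A connected pair is *blocked* if it has no entry and $U\ne V(G)$.
- An edge is *exceptional* if it lies on a 4-cycle and has an end of degree 3 that is outside $U$.

A vertex of a rooted forest is *childless*, *unary* or *branching* if it has zero, one, or at least two children, respectively. A rooted forest $F\subseteq G$ is *good* if:

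**(G1)** every root lies in $U$ and is not unary;

**(G2)** whenever a unary vertex $x$ has a unary child $y$, the edge $xy$ is exceptional and the child of $y$ is branching.

A good forest is *firm* if it is non-empty and every childless vertex has a branching parent. In particular, the roots of a firm forest are branching.

For $X\subseteq V(G)$ put $U_X=(U\setminus X)\cup N(X)$. An *$X$-component* is a component $K$ of $G-X$, regarded as the pair $(K,U_X\cap V(K))$. The vertices of $K$ in $N(X)$ are its *ports*, and those outside $U_X$ are its *inner* vertices.

An inner vertex lies outside $U$, has degree at least 3, and has all its $G$-neighbours in $K$. So $K$ is indeed a pair, and its exceptional edges are exceptional in $(G,U)$. If $G$ is connected and $X\neq\emptyset$, then every $X$-component has a port.

A firm forest $F$ is *clean* if no $V(F)$-component is blocked.

We use the following observation throughout. If $X$ is enlarged by vertices of one $X$-component, then the other $X$-components are unchanged as pairs and keep the same ports.

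**Lemma 4.** *Let $K$ be a blocked $X$-component.*

*(i) Every non-inner vertex $y$ of $K$, and in particular every port, has exactly one neighbour in $K$. This neighbour, denoted $y^+$, is inner.*

*(ii) Let $\emptyset\ne Y\subseteq V(K)$, and let $M\subseteq K-Y$ be a blocked $(X\cup Y)$-component. Then $M$ has a port $s\notin U$ with exactly $\deg_G(s)-1\ge2$ neighbours in $Y$.*

*(iii) If $y$ is a port of $K$ and $Y=\{y\}$ or $Y=\{y,y^+\}$, then $K-Y$ contains no blocked $(X\cup Y)$-component.*

*Proof.* (i) The connected graph $K$ has an inner vertex, so it has at least four vertices. As $K$ has no entry, its non-inner vertices have degree 1 in $K$. No two of them can be adjacent.

(ii) As $K$ is connected, some $s\in V(M)$ has a neighbour in $Y$. By (i) applied to $M$, the vertex $s$ has exactly one neighbour in $M$. It therefore has at least two neighbours in $K$, so it is inner in $K$. Thus $s\notin U$, and all neighbours of $s$ lie in $V(M)\cup Y$.

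(iii) No vertex of $K-Y$ has two neighbours in $Y$, so this follows from (ii). ∎

### 2.2 Saturating a forest

**Lemma 5.** *Let $F$ be a firm forest with vertex set $X$. Then $F$ extends to a firm forest $F^*$ with the same roots such that every blocked $V(F^*)$-component is a blocked $X$-component, and the union $W$ of these components satisfies:*

**(S1)** *no branching vertex of $F$ has a neighbour in $W$;*

**(S2)** *no vertex of $X$ has two neighbours in $W$;*

**(S3)** *no exceptional edge joins $X$ to $W$.*

We call $F^*$ a *saturation* of $F$.

*Proof.* Apply the following operations for as long as possible. Here $x$ is a vertex of the current forest, and "port" means a port of a currently blocked component.

- **(O1)** If $x$ is branching and adjacent to a port $y$, add $y$ as a child of $x$.
- **(O2)** If $x$ is adjacent to distinct ports $y,y'$, of the same component or of different ones, add both as children of $x$.
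- **(O3)** If $x$ is joined to a port $y$ by an exceptional edge, add $y$ as a child of $x$ and $y^+$ as a child of $y$. Then add two neighbours $t,t'\ne y$ of $y^+$ as children of $y^+$.

Each operation preserves firmness. Indeed, branching vertices stay branching, and each new childless vertex has a branching parent. A new edge between unary vertices arises only in (O3), when $x$ was childless. In that case the parent of $x$ is branching, and the edge $xy$ satisfies (G2).

Call a blocked component *exposed* if (O1) or (O3) applies to one of its ports. We claim that every blocked component $M$ newly created by an operation is exposed. By Lemma 4(iii), none is created by (O1), or by (O2) with $y,y'$ in different components. In the remaining cases, let $s$ be the port of $M$ given by Lemma 4(ii).

- In (O2) with $y,y'$ in the same component, $s$ has degree 3 and is adjacent to $y$ and $y'$. The cycle $xysy'$ shows that $ys$ is exceptional.
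- In (O3), $s$ is not adjacent to $y$. If $s$ is adjacent to the branching vertex $y^+$, then (O1) applies. Otherwise $s$ has degree 3 and is adjacent to $t$ and $t'$. The cycle $y^+tst'$ then shows that $ts$ is exceptional.

This proves the claim. An exposed component stays exposed until an operation takes a vertex from it. So when the process stops, every blocked component is an untouched blocked $X$-component. Properties (S1)–(S3) hold because no operation applies. ∎

**Lemma 6.** *Let $u$ be an entry of a connected pair $(G,U)$. At least one of the following holds.*

*(A) There is a clean firm tree rooted at $u$. Moreover, if $\deg_G(u)=\Delta(G)\ge3$, then $u$ has at least three children in this tree.*

*(B) There is a blocked $N[u]$-component $K$ such that all ports of $K$ lie in $U$ and no vertex of $N(u)$ has two neighbours in $K$.*

*Proof.* Assume that (B) fails. The star with root $u$ and children $N(u)$ is firm. Let $F^*$ be a saturation of it, and let $K_1,\dots,K_m$ be the blocked $V(F^*)$-components. If $m=0$, then $F^*$ satisfies (A), so assume $m\ge1$.

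By (S2) and the failure of (B), each $K_i$ has a port $z_i\notin U$. This port has $\deg_G(z_i)-1\ge2$ neighbours in $N(u)$. Any two of them form a 4-cycle with $u$ and $z_i$, so (S3) gives $\deg_G(z_i)\ge4$. The sets $N(z_i)\cap N(u)$ therefore have size at least 3. By (S2) they are pairwise disjoint, so
$$3m\le\deg_G(u).$$

For each $i$ choose distinct $a_i,b_i\in N(z_i)\cap N(u)$. Add $z_i$ as a child of $a_i$, add $z_i^+$ as a child of $z_i$, and change the parent of $b_i$ from $u$ to $z_i$. Each $a_i$ remains a child of $u$, so the result is a tree.

The root keeps $\deg_G(u)-m\ge2m\ge2$ children, and each $z_i$ is branching. No vertex other than $u$ loses a child. If $a_i$ is now unary, then its parent and its child are both branching. Thus the tree is firm, and it is clean by Lemma 4(iii).

Finally, if $\deg_G(u)=\Delta(G)$, then $\deg_G(u)\ge\deg_G(z_1)\ge4$. So $u$ keeps at least $\frac23\deg_G(u)>2$ children. ∎

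### 2.3 Clean forests exist

**Proposition 7.** *Every connected pair with an entry has a clean firm forest.*

*Proof.* Suppose that $(G,U)$ is a counterexample. A *trap at* a vertex $c$ is a blocked $\{c\}$-component with exactly one port. The port of a trap has degree 2 in $G$, so it lies in $U$.

**Claim 1.** *Let $F$ be a firm forest with vertex set $X$, and let $c\in X$. Suppose that every blocked $X$-component either is adjacent to a branching vertex of $F$ or has no neighbour in $X\setminus\{c\}$. Then some $X$-component is a trap at $c$.*

A saturation of $F$ is not clean, so it leaves a blocked component $L$. By Lemma 5, $L$ is a blocked $X$-component. By (S1) and the hypothesis, $L$ has no neighbour in $X\setminus\{c\}$. Hence $L$ is a blocked $\{c\}$-component. It has exactly one port, by (S2) and the connectivity of $G$. This proves Claim 1.

**Claim 2.** *If there is a trap at $c$, then there are at least two.*

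Let $L$ be a trap at $c$ with port $y$. Let $F$ be the firm tree with root $y$ and children $c,y^+$. By Lemma 4(iii), every blocked $V(F)$-component is a $\{c\}$-component other than $L$. Claim 1 gives a second trap at $c$. This proves Claim 2.

**Claim 3.** *There are no traps.*

Otherwise, let $L_1,L_2$ be distinct traps at a vertex $c$, with ports $y_1,y_2$.

Suppose first that $c\in U$, and take the firm tree with root $c$ and children $y_1,y_2$. By Lemma 4(iii), every blocked component that it leaves is a $\{c\}$-component, and so is adjacent to the branching vertex $c$. By (S1), a saturation of this tree is clean, a contradiction.

So $c\notin U$, and $c$ has a third neighbour $t$, which lies outside $L_1\cup L_2$. Let $F$ be the firm tree in which the root $y_1$ has children $y_1^+$ and $c$, and $c$ has children $y_2$ and $t$. By Lemma 4(iii), no blocked $V(F)$-component lies in $L_1\cup L_2$. Hence the neighbours in $V(F)$ of any blocked $V(F)$-component lie in $\{c,t\}$.

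As $c$ is branching, Claim 1 gives a trap at $t$. By Claim 2 there are two traps $L_3,L_4$ at $t$. The $\{t\}$-component containing $c$ contains $V(F)\setminus\{t\}$ and has the entry $y_1$, so it is neither $L_3$ nor $L_4$. Thus $L_3$ and $L_4$ are blocked $V(F)$-components.

Add their ports to $F$ as children of $t$. The resulting tree is firm, and by Lemma 4(iii) no new blocked component arises. Every blocked component is now adjacent to one of the branching vertices $c,t$. By (S1), a saturation is clean. This contradiction proves Claim 3.

Now let $u$ be an entry. Alternative (A) of Lemma 6 fails, so there is a component $K$ as in (B). Choose a port $z$ of $K$, let $w$ be its neighbour in $K$, and let $c$ be a neighbour of $z$ in $N(u)$. Since $z\in U$, the tree $F$ with root $z$ and children $w,c$ is firm. Put $X=\{z,w,c\}$.

By Claims 1 and 3, some blocked $X$-component $L$ has a port $y$ adjacent to $w$. Let $v$ be the unique neighbour of $y$ in $L$. By Lemma 4(i), $v$ is inner in $L$.

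Since $w$ is inner in $K$, we have $y\in V(K)$. The only neighbour of $z$ in $K$ is $w$, and the only neighbour of $c$ in $K$ is $z$. So $y$ is adjacent to neither $z$ nor $c$, and $N(y)=\{w,v\}$. In particular, $y$ is not inner in $K$, so $w$ is its only neighbour in $K$. It follows that $v\in N(u)$.

Since $v$ is inner in $L$, we have $u\in V(L)$. Since $u\in U$, its only neighbour in $L$ is $v$. Also, $u$ has no neighbour in $K$. Therefore $N(u)=\{c,v\}$, and (B) shows that
$$cz\text{ and }vy\text{ are the only edges leaving }K. \tag{1}$$

Choose a neighbour $t$ of $w$ other than $y$ and $z$. Then $t\in V(K)$. Let $F'$ be the firm tree obtained from $F$ by adding $y$ and $t$ as children of $w$. Put $X'=V(F')$ and $Y=\{z,w,y,t\}$. Let $M$ be a blocked $X'$-component. By (1), $M$ is either contained in $K$ or disjoint from $K$.

- Suppose that $M\subseteq K$. By (1), $M$ has no neighbour outside $K$, so it is also a blocked $(N[u]\cup Y)$-component. By Lemma 4(ii), some vertex of $M$ has two neighbours in $Y$. The only neighbour of $y$ or $z$ in $K$ is $w$, so these two neighbours are $t$ and $w$. Thus $M$ is adjacent to the branching vertex $w$.
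- Suppose that $M$ is disjoint from $K$. The vertex $v$ has degree at least 3, has no neighbour in $X$, and is not adjacent to $t$ by (1). Its only neighbour in $X'$ is therefore $y$, so $v$ is an entry of its $X'$-component. Hence $v\notin V(M)$. By (1), $M$ has no neighbour in $X'\setminus\{c\}$.

Claim 1, applied to $F'$, gives a trap at $c$. This contradicts Claim 3. ∎

### 2.4 The induction

**Proposition 8.** *Let $(G,U)$ be a connected pair.*

*(i) Every clean firm forest extends to a good spanning forest.*

*(ii) If $(G,U)$ is not blocked, then it has a good spanning forest.*

*Proof.* We prove both statements by induction on $|V(G)|$.

(i) Let $F$ be a clean firm forest and let $X=V(F)$. By induction, every $X$-component has a good spanning forest. Take the union of these forests with $F$. Every root outside $U$ has a neighbour in $X$, and we make it a child of such a neighbour. Only vertices of $X$ gain children, and the roots of $F$ stay branching. So (G1) holds.

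To check (G2), let $x$ be a unary vertex with a unary child $y$ in the resulting forest. The newly attached roots are not unary, so $xy$ is not a new edge. If $x,y\notin X$, then (G2) is inherited from their $X$-component. If $x,y\in X$, then $x$ is unary in $F$. By firmness, $y$ is not childless in $F$, so it is also unary in $F$. Hence (G2) is inherited from $F$.

(ii) If $U=V(G)$, take the forest with no edges. Otherwise there is an entry, and we apply Proposition 7 and (i). ∎

**Proof of Theorem 1.** Let $r$ be a vertex of maximum degree and put $U=\{r\}$. Every $N[r]$-component has a port, and no such port lies in $U$. So alternative (B) of Lemma 6 fails for $u=r$. Hence there is a clean firm tree rooted at $r$ in which $r$ has at least three children.

Extend it to a good spanning forest $T$ by Proposition 8. Since $U=\{r\}$, the forest $T$ is a tree. Its root has degree at least 3, so its vertices of degree 2 are exactly its unary vertices. Any path of unary vertices is a descending path in $T$. Both (a) and (b) now follow from (G2). ∎

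## 3. Proof of Theorem 3(a)

Let $G$ be connected with minimum degree at least $D_0=k^2+k\ln k+4k$. We first order the vertices and give them provisional parents. We then change some of the parents, working backwards.

### 3.1 The forward pass

We grow a set $S$ by a sequence of moves. Fix a root $r$. The first move adds $r$ and then $N(r)$. We call $N(r)$ a *group* with *centre* $r$, and we make $r$ the parent of its members.

While $S\ne V(G)$, choose $v\in S\cup N(S)$ maximising $|N(v)\setminus S|$, and make one of the following moves.

- **Star move.** Suppose $|N(v)\setminus S|>k$. If $v\notin S$, first add $v$, with any neighbour in $S$ as its parent. Then add the *group* $C=N(v)\setminus S$. Its *centre* $v$ is the parent of all its members.
- **Layer move.** Otherwise, add the *layer* $N(S)$. Each of its vertices receives a neighbour in the old set $S$ as its parent.

Order each group and each layer arbitrarily. Let $\tau(x)\in\{1,\dots,|V(G)|\}$ be the position at which $x$ is added. Every vertex other than $r$ comes after its provisional parent.

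Let $L_1,\dots,L_m$ be the layers in order, where possibly $m=0$. Let $S_i$ be the set $S$ just before $L_i$ is added, and put $B_i=N(L_i)\cap S_i$. Set $S_0=\emptyset$.

For $i\ge2$, all neighbours of $S_{i-1}$ lie in $S_i$. Hence $B_i\subseteq S_i\setminus S_{i-1}$ for every $i$. This gives the following property.

**(P)** The sets $B_i$ are pairwise disjoint, each group meets at most one of them, and $L_i$ can meet $B_j$ only if $j=i+1$.

Also, $r$ lies in no $B_i$ and no $L_i$.

Put $\rho(C)=k+1$ for the first group and $\rho(C)=k$ for every other group. This is the number of members that the centre must keep as children. Define weights in $[0,1]$ by
$$\omega(x)=\begin{cases}1-\rho(C)/|C|&\text{if $x$ belongs to a group $C$,}\\ 1&\text{otherwise.}\end{cases}$$

**Lemma 9.** *Every $z\in L_i$ satisfies $\displaystyle\Omega(z):=\sum_{x\in N(z)\cap B_i}\omega(x)\ge k^2-1$.*

*Proof.* Let $D=\deg_G(z)$, and list the neighbours of $z$ as $x_1,\dots,x_D$ in decreasing order of $\tau$. Define the *loss* of $x_j$ to be $1-\omega(x_j)$ if $x_j\in S_i$, and $1$ otherwise. Then $\Omega(z)$ is $D$ minus the total loss.

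Consider the first move that adds a neighbour of $z$. It precedes the addition of $L_i$. The neighbours added in this move have total loss at most $k+1$, because the sum of $1-\omega$ over an entire group $C$ is $\rho(C)$.

Every other neighbour $x_j$ has loss at most $\min\{1,k/j\}$:

- If $x_j\notin S_i$, then $j\le|N(z)\setminus S_i|\le k$, since a layer move was made at $S_i$.
- Suppose $x_j\in S_i$ belongs to a group $C$. Just before the move that added $C$, we had $z\in N(S)$ and $|N(z)\setminus S|\ge j$. The choice of the centre gives $|C|\ge j$. So the loss is $k/|C|\le\min\{1,k/j\}$.
- If $x_j\in S_i$ belongs to no group, its loss is 0.

Consequently,
$$\Omega(z)\ge D-(k+1)-\sum_{j=1}^D\min\{1,k/j\}\ge D-2k-1-k\ln(D/k).$$
The last expression increases with $D$ for $D\ge k$. At $D=D_0$ it equals
$$k^2-1+k\left(2-\ln\Big(1+\frac{\ln k+4}{k}\Big)\right).$$
This is at least $k^2-1$, since $1+(\ln k+4)/k\le4<e^2$. ∎

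**Lemma 10.** *Let $Z\subseteq L_i$, and suppose that each vertex of $B_i$ has at most $k-1$ neighbours in $Z$. Then there are pairwise disjoint sets $A_z\subseteq N(z)\cap B_i$ of size $k+1$, one for each $z\in Z$, whose union contains at most $|C|-\rho(C)$ members of each group $C$.*

*Proof.* Form a network with the following arcs:

- from the source to each $z\in Z$, with capacity $k+1$;
- from each $z\in Z$ to each $x\in N(z)\cap B_i$, with capacity 1;
- from each $x\in B_i$ to a node representing its group, or to the sink if $x$ is in no group, with capacity 1;
- from the node of each group $C$ to the sink, with capacity $|C|-\rho(C)$.

Send $(k+1)\omega(x)/\Omega(z)$ units along each arc $zx$. By Lemma 9, this is at most $\omega(x)/(k-1)$. So each $x$ receives at most $\omega(x)\le1$, and the node of $C$ receives at most $\sum_{x\in C}\omega(x)=|C|-\rho(C)$.

This is a feasible flow that saturates all arcs leaving the source. The capacities are integers, so there is an integral flow of the same value. Let $A_z$ be the set of vertices to which $z$ sends one unit in that flow. ∎

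### 3.2 The backward pass

Put $R_{m+1}=\emptyset$. For $i=m,m-1,\dots,1$, do the following.

1. Start with $Z=L_i\setminus R_{i+1}$. While some $v\in B_i$ has at least $k$ neighbours in $Z$, make $v$ the parent of all these neighbours and delete them from $Z$. Call such a vertex $v$ *selected*. Let $Z_i$ be the set that remains.
2. Apply Lemma 10 to $Z_i$. For each $z\in Z_i$, make the $\tau$-first vertex of $A_z$ the parent of $z$, and make $z$ the parent of the other $k$ vertices of $A_z$. Let $R_i\subseteq B_i$ be the set of all these other vertices, over all $z\in Z_i$.

Round $i$ assigns new parents only to the vertices of $L_i\setminus R_{i+1}$ and $R_i$. By (P), these $2m$ sets are pairwise disjoint. So no assignment made in the backward pass is overwritten. Let $p(x)$ be the final parent of $x\ne r$, and put $Z^*=\bigcup_i Z_i$.

**The edges $xp(x)$ form a spanning tree $T$.** Define
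$$\tau'(x)=\begin{cases}\tau(p(x))+\tfrac12&\text{if }x\in Z^*,\\ \tau(x)&\text{otherwise.}\end{cases}$$
The parent of a vertex of $Z_i$ lies in $S_i$, so $\tau'\le\tau$ everywhere. We check that $\tau'(p(x))<\tau'(x)$ for every $x\ne r$.

- If $x\in Z^*$, then $\tau'(p(x))\le\tau(p(x))<\tau'(x)$.
- If $x\in R_i$ has parent $z$, then $x\notin Z^*$. Since $p(z)$ is the first vertex of $A_z$, we get $\tau'(z)=\tau(p(z))+\frac12<\tau(x)=\tau'(x)$.
- In every other case $p(x)$ precedes $x$, so $\tau'(p(x))\le\tau(p(x))<\tau(x)=\tau'(x)$.

Thus following parents from any vertex leads to $r$, and $T$ is a spanning tree.

**Every edge of $T$ has an end of degree at least $k+1$.** Selected vertices and vertices of $Z^*$ have at least $k$ children. A group member changes its parent only if it lies in some $R_i$. By (P) and Lemma 10, the centre of each group $C$ therefore keeps at least $\rho(C)$ children. So all centres, including $r$, all selected vertices and all vertices of $Z^*$ have degree at least $k+1$ in $T$.

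Consider an edge $xp(x)$, where $x$ is neither a centre nor in $Z^*$. Then $x$ lies in a group or in a layer. If $x$ lies in some $R_i$, then $p(x)\in Z^*$. Otherwise, $p(x)$ is a centre if $x$ lies in a group, and $p(x)$ is selected if $x$ lies in a layer. In every case $\deg_T(p(x))\ge k+1$. ∎

## 4. Proof of Theorem 3(b)

Put $q=(k-1)^2$ and $d=q+1$. Take a set $A$ of $d$ vertices and $d$ disjoint complete bipartite graphs with parts $P_j,Q_j$, where $|P_j|=q$ and $|Q_j|=k-1$. Join every vertex of $A$ to every vertex of every $P_j$. Join each vertex of each $Q_j$ by a single edge to its own new copy of $K_{d+1}$. The resulting graph is connected and has minimum degree $d$.

Let $T$ be any spanning tree, rooted at a vertex of $A$. At most $d-1$ vertices have a child in $A$. So for some $j$, no vertex of $P_j$ has a child in $A$. All children of vertices of $P_j$ then lie in $Q_j$, so every vertex of $P_j$ has $T$-degree at most $k$.

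Each vertex of $Q_j$ has one child in its attached clique, and its parent lies in $P_j$. It follows that a vertex of $P_j$ nearest to the root has its parent in $A$. Hence the $k-1$ vertices of $Q_j$ together have at most $(k-1)^2-1$ children in $P_j$. Some $x\in Q_j$ therefore has at most $k-2$ children in $P_j$, and so $2\le\deg_T(x)\le k$.

The parent of $x$ is a non-root vertex of $P_j$ with a child, so its degree also lies in $\{2,\dots,k\}$. Thus every spanning tree has two adjacent vertices with degrees in $\{2,\dots,k\}$, and $d(k)\ge d+1=(k-1)^2+2$. ∎
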